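\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\TV}{\mathrm{TV}}

\title{Short Proofs of Minimax Bounds for Private Wasserstein Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee, Kim and Park used covering numbers to bound the minimax separation radii of differentially private Wasserstein-$p$ testing on compact metric spaces. We give a shorter proof of a stronger statement, for goodness-of-fit and two-sample testing at once: up to constants, the radius lies between the largest single-scale radius and the sum of all of them. The test is one explicit formula, and no privacy budget is divided among the scales. We also reprove their sharp non-private rates for bounded densities on $[0,1]^d$, including $n^{-1/2}\log^{1/4}n$ for $d=4$. Here a piecewise linear bump and a stopping rule take the place of wavelets and Sobolev space theory.
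\end{abstract}

\section{Introduction}

A goodness-of-fit test compares a sample with a known distribution, and a two-sample test compares it with a second sample. When the records are sensitive, the decision should be differentially private. When they lie in a metric space, the Wasserstein distance is a natural measure of departure from the null. The minimax question is how small a departure can be detected from $n$ records.

\citet{LKP} answer this question up to logarithmic factors on every compact metric space (their Theorems 1--4). They deduce explicit rates on the cube (their Corollary 1), and show that a logarithm is needed in dimension four (their Theorem 5). Two parts of their argument are laborious. The general upper bound divides the privacy and error budgets among scales, which leads to optimized weights, entropy terms and implicitly defined radii. The logarithmic lower bound relies on several theorems of harmonic analysis. This paper replaces both parts by elementary arguments.

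\subsection{Contributions}

The general upper bound comes from an aggregation lemma with a five-line proof (Lemma~\ref{lem:agg}). If $S$ is a positive combination of the rejection probabilities of $\epsilon$-private tests, then rejecting with probability $S/(S+t)$ is again $\epsilon$-private. Every scale can therefore use all of $\epsilon$. By including each scale at a sequence of confidence levels, we make $S$ grow linearly with the discrepancy at that scale. The separation radii then add. This gives Theorems 1--4 of \citet{LKP} in full, and narrows the gap between the upper and lower bounds from $\log^{3/2}n\log\log n$ to $\log n$. The only substantial input is the known private testing rate on a finite set, which they also take as given.

Our proof of their Theorem 5 uses only textbook facts. For the lower bound we write down a Lipschitz function that separates each alternative from the null (Lemma~\ref{lem:witness}). This removes the need for Daubechies wavelets, the square-function description of $\dot W^{-1,4}$, the $L^4$ estimate for the Poisson equation, and Lusin approximation of Sobolev functions. For the upper bound, a cosine expansion and a split sample replace the passage to the torus, heat-kernel smoothing and the $U$-statistic covariance calculation.

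\subsection{Related work}

\paragraph{Differentially private hypothesis testing.}
The finite-domain rates are due to \citet{ASZ} and \citet{Zhang}. \citet{LT} showed that one can select among many private procedures without paying for composition; see also \citet{CLNSS}. The ratio $S/(S+t)$ is essentially the success probability of their randomly stopped search. What we add is the weighting over scales and confidence levels that makes the radii add.

\paragraph{Wasserstein hypothesis testing.}
The reduction to finite-domain tests at several scales appears in \citet{DNNR} and \citet{DLW}. The transport inequality behind it is that of \citet{WB}, and we include its short proof. Our general lower bound is the packing argument of \citet{DLW} and \citet{LKP}. For bounded densities, the Fourier bound on $W_1$ follows \citet{BL}, and truncated negative-order norms were used as test statistics by \citet{TY}. We keep the multiscale random-sign prior of \citet{LKP}, with a different bump, and the second-moment method of \citet{Ingster}. Stopping a sum of bumps before its gradient becomes large is the idea of \citet{AKT} for random matchings; see also \citet{Talagrand} and \citet{HMO}. We use a deterministic version, with the Calder\'on--Zygmund rule of stopping on large averages.

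\subsection{Notation}

Minimum and maximum are written $\wedge$ and $\vee$, and $\TV$ is total variation distance. The symbol $|\cdot|$ denotes Euclidean norm, cardinality or volume. Constants in $\lesssim$, $\gtrsim$ and $\asymp$ may depend on $p,\alpha,\beta$ and the fixed ratio $\gamma$ introduced below. On the cube they may also depend on $d$ and on the density bound $B$, where there is one. They never depend on $n$ or $\epsilon$.

\subsection{Organization}

Section~\ref{sec:prelim} sets up the problems. Section~\ref{sec:main} proves the bounds for compact spaces, Section~\ref{sec:cube} states the results for the cube, and Section~\ref{sec:disc} notes what remains open. The appendices prove the results of Section~\ref{sec:cube}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Covering numbers and Wasserstein distance}

Let $(\X,\mathrm{dist})$ be a compact metric space of diameter $\Delta>0$. Fix $p\ge1$ and $\gamma\in(0,1/3]$. For $j\ge1$, let $N_j\ge2$ be the least number of balls of diameter at most $\Delta\gamma^j/3$ that cover $\X$. For Borel probability measures $P$ and $Q$, let $W_p^p(P,Q)$ be the infimum of $\E\,\mathrm{dist}(X,Y)^p$ over couplings of $X\sim P$ and $Y\sim Q$.

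\subsection{Differential privacy}

We identify a randomized test with its rejection probability $\phi$, a function from datasets to $[0,1]$. Call a nonnegative function $f$ \emph{stable} if $f(D)\le e^\epsilon f(D')$ whenever the datasets $D,D'$ differ in one record. A test is $\epsilon$-differentially private ($\epsilon$-DP) exactly when $\phi$ and $1-\phi$ are both stable.

\subsection{Goodness-of-fit and two-sample testing}

We observe $n$ i.i.d.\ draws from $P$. In goodness-of-fit testing $Q$ is known. In two-sample testing $Q$ is unknown, and we also observe $n$ independent draws from it. Fix $\alpha,\beta\in(0,1/3]$. The minimax separation radius $\rho_{n,\epsilon}$ is the infimum of the $\rho>0$ for which some $\epsilon$-DP test satisfies
\[
\E\phi\le\alpha\ \text{ whenever }P=Q,\qquad
\E(1-\phi)\le\beta\ \text{ whenever }W_p^p(P,Q)\ge\rho .
\]
For goodness-of-fit testing we then take the supremum over $Q$.

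The two problems will differ only through a finite set $\mathcal T$ of pairs $(a,q)$. For goodness-of-fit testing,
\[
\mathcal T=\Big\{\Big(\frac1{\sqrt n},\frac14\Big),\
\Big(\frac1{n^{3/4}\sqrt\epsilon},\frac14\Big),\
\Big(\frac1{n\sqrt\epsilon},\frac12\Big),\
\Big(\frac1{n\epsilon},0\Big)\Big\}.
\]
For two-sample testing, add the pair $(n^{-3/4},1/2)$. Put
\[
r_n(k)\coloneqq 1\wedge\max_{(a,q)\in\mathcal T}ak^q .
\]
Note that $r_n(k)\ge n^{-1/2}$, and that $r_m(k)\le(n/m)\,r_n(k)$ for $m\le n$. The known finite-domain sample complexities, solved for the separation, read as follows.

\begin{proposition}[{\citealp{ASZ}; \citealp[Theorem 7]{Zhang}}]\label{prop:finite}
There are universal constants $0<c_0<1<C_0$ such that the following hold in both problems, on a set of $k\ge2$ points, for all $n\ge1$ and $\epsilon>0$.
\begin{enumerate}
\item[(i)] Some $\epsilon$-DP test of $P=Q$ against $\TV(P,Q)\ge C_0r_n(k)$ has both errors at most $1/10$.
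\item[(ii)] No $\epsilon$-DP test of $P=Q$ against $\TV(P,Q)\ge c_0r_n(k)$ has both errors at most $1/10$.
\end{enumerate}
For goodness-of-fit testing, $Q$ is arbitrary in (i) and uniform in (ii).
\end{proposition}

We also use the usual majority vote. Run an $\epsilon$-DP test with both errors at most $1/3$ independently on $L$ disjoint blocks of data, and return the majority decision. The result is $\epsilon$-DP, since a record affects only one vote. By Hoeffding's inequality, both its errors are at most $e^{-L/18}$.

\section{Minimax bounds on compact metric spaces}\label{sec:main}

Everything in this section applies to both testing problems. The bounds are expressed through the single-scale radii
\[
b_j\coloneqq\gamma^{jp}\,r_n(N_j),\qquad j\ge1 .
\]

\subsection{Upper bound}

We first compare $W_p^p$ with total variation distances on finite partitions.

\begin{lemma}\label{lem:transport}
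For each $J\ge1$ there are Borel partitions $\mathcal R^1,\dots,\mathcal R^J$ of $\X$, with $|\mathcal R^j|\le N_j$, such that for all $P$ and $Q$,
\[
W_p^p(P,Q)\le\Delta^p\Big(\gamma^{Jp}+\sum_{j=1}^J\gamma^{(j-1)p}\tau_j\Big),
\qquad \tau_j\coloneqq\frac12\sum_{R\in\mathcal R^j}|P(R)-Q(R)| .
\]
\end{lemma}

\begin{proof}
A minimal cover gives a Borel map $\pi_j:\X\to\X$ that takes at most $N_j$ values and moves points by at most $\Delta\gamma^j/3$. Let $\mathcal R^j$ consist of the fibers of $\pi_j\circ\dots\circ\pi_J$, and let $\mathcal R^0=\{\X\}$. These partitions are nested. The composition moves points by at most $\sum_{i\ge j}\Delta\gamma^i/3\le\Delta\gamma^j/2$, so cells of $\mathcal R^j$ have diameter at most $\Delta\gamma^j$.

Build a coupling in stages $j=J,\dots,0$. At stage $j$, within each cell of $\mathcal R^j$, match as much as possible of the remaining mass of $P$ with that of $Q$. Earlier stages removed equal masses of $P$ and $Q$ from each such cell. The mass left after stage $j$ is therefore $\tau_j$, where $\tau_0=0$. Hence stage $J$ costs at most $\Delta^p\gamma^{Jp}$, and stage $j-1$ costs at most $\Delta^p\gamma^{(j-1)p}\tau_j$.
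\end{proof}

The next lemma combines any number of tests with no loss of privacy.

\begin{lemma}[Aggregation]\label{lem:agg}
Let $\phi_i$ be finitely many $\epsilon$-DP tests on the same data, let $w_i>0$, and put $S=\sum_iw_i\phi_i$. Let $A>0$ satisfy $\E S\le A$ under every null law. Then
\[
\phi\coloneqq\frac{S}{S+A/\alpha}
\]
is $\epsilon$-DP and has Type I error at most $\alpha$. Moreover, $\E(1-\phi)\le\beta$ under any law for which the tests with $\E(1-\phi_i)\le\beta/2$ have total weight at least $2A/(\alpha\beta)$.
\end{lemma}

\begin{proof}
Put $t=A/\alpha$. The sum $S$ is stable. Changing $S$ by a factor at most $e^\epsilon$ changes $S/(S+t)$ and $t/(S+t)$ by at most that factor, so $\phi$ is $\epsilon$-DP. Under the null, $\E\phi\le\E S/t\le\alpha$. For the last claim, let $w$ be the total weight of the specified tests and $U\in[0,1]$ their weighted average. Then $S\ge wU$, and convexity in $U$ gives
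\[
\E(1-\phi)\le\E\frac{t}{wU+t}\le\E(1-U)+\frac tw\le\frac\beta2+\frac\beta2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:upper}
For all $n\ge1$ and $\epsilon>0$, we have $\rho_{n,\epsilon}\lesssim\Delta^p\sum_{j\ge1}b_j$.
\end{theorem}

\begin{proof}
Let $A=\sum_{j\ge1}b_j$. Choose $J$ with $\gamma^{Jp}\le A$, and take the partitions of Lemma~\ref{lem:transport}. Put $L=\lceil18\log(2/\beta)\rceil$ and $C=2C_0L$.

For $1\le j\le J$ and $1\le l\le n$, there is an $\epsilon$-DP test $\phi_{j,l}$ of
\[
P=Q\qquad\text{against}\qquad\tau_j\ge Cl\,r_n(N_j)
\]
with both errors at most $(\beta/2)^l$. To obtain it, replace each record by its cell in $\mathcal R^j$, and take the majority vote of Proposition~\ref{prop:finite}(i) over $lL$ blocks of size $\lfloor n/(lL)\rfloor\ge n/(2lL)$. This requires $lL\le n$. If $lL>n$, then $Cl\,r_n(N_j)>1$, the alternative is empty, and we take $\phi_{j,l}=0$.

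Apply Lemma~\ref{lem:agg} to
\[
S=\sum_{j=1}^Jb_j\sum_{l=1}^n\phi_{j,l}.
\]
Under the null, $\E S\le A\sum_{l\ge1}(\beta/2)^l\le A$. For any $P$ and $Q$, we have $\E(1-\phi_{j,l})\le\beta/2$ for every $l\le\tau_j/(Cr_n(N_j))$, and this ratio is at most $n$. These tests have total weight
\[
\sum_{j=1}^Jb_j\Big\lfloor\frac{\tau_j}{Cr_n(N_j)}\Big\rfloor
\ \ge\ \frac1C\sum_{j=1}^J\gamma^{jp}\tau_j-A
\ \ge\ \frac{\gamma^p}{C}\Big(\frac{W_p^p(P,Q)}{\Delta^p}-A\Big)-A ,
\]
by Lemma~\ref{lem:transport}. The right side is at least $2A/(\alpha\beta)$ as soon as
\[
W_p^p(P,Q)\ge\Big(1+C\gamma^{-p}\Big(1+\frac2{\alpha\beta}\Big)\Big)\Delta^pA .\qedhere
\]
\end{proof}

\subsection{Lower bound}

\begin{theorem}\label{thm:lower}
For all $n\ge1$ and $\epsilon>0$, we have $\rho_{n,\epsilon}\gtrsim\Delta^p\sup_{j\ge1}b_j$.
\end{theorem}

\begin{proof}
Fix $j$ and put $h=\Delta\gamma^j/6$. Take a maximal set whose pairwise distances exceed $h$. The closed balls of radius $h$ around its points cover $\X$, so it has at least $N_j$ points. Keep $N_j$ of them, and for goodness-of-fit testing let $Q$ be uniform on these.

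Any coupling of $P$ and $Q$ moves mass at least $\TV(P,Q)$. Hence $W_p^p\ge h^p\,\TV$ for distributions on the chosen points, and a test that succeeds at separation $\rho$ also succeeds at total variation separation $\rho/h^p$. A majority vote over $42$ blocks of size $n$ brings its errors below $1/10$. Proposition~\ref{prop:finite}(ii) gives $\rho/h^p\ge c_0r_{42n}(N_j)\ge c_0r_n(N_j)/42$.
\end{proof}

\subsection{The bounds of Lee, Kim and Park}

\citet{LKP} state their bounds through two implicitly defined radii, which we now recall. Attach to $(a,q)\in\mathcal T$ the exponent $s=1$, $3/2$ or $2$, according as $a$ is proportional to $1$, $\epsilon^{-1/2}$ or $\epsilon^{-1}$. Set
\[
\Lambda_{q,s}(J)=\Big(\sum_{j=1}^J(N_j^q\gamma^{jp})^{1/s}\Big)^s(1+H),
\]
where $H\ge0$ is the entropy of the probability vector proportional to the $J$ summands. For $R\in(0,2\gamma^p]$, define $y\ge1$ by $\gamma^{yp}=R/2$, and put
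\[
\Psi_{\rm upper}(R)=\sum_{(a,q)\in\mathcal T}a\,\Lambda_{q,s}(\lceil y\rceil),\qquad
\Psi_{\rm lower}(R)=\max_{(a,q)\in\mathcal T}\ \max_{1\le j\le y}aN_j^q\gamma^{jp}.
\]
With $R$ in this range, let $R_{\rm lower}=\sup\{R:R\le\Psi_{\rm lower}(R)\}$ and $R_{\rm upper}=\inf\{R:R\ge\Psi_{\rm upper}(R)\}$. If the last set is empty, let $R_{\rm upper}=2\gamma^p$.

\begin{corollary}[{\citealp[Theorems 1--4]{LKP}}]\label{cor:LKP}
In both testing problems,
\[
\Delta^pR_{\rm lower}\lesssim\rho_{n,\epsilon}\lesssim\Delta^pR_{\rm upper}.
\]
\end{corollary}

\begin{proof}
If $R\le\Psi_{\rm lower}(R)$, then some $j\le y$ has $b_j\ge\gamma^{jp}\wedge R\ge R/2$. So Theorem~\ref{thm:lower} gives the lower bound. Next, since $b_j\le\gamma^{jp}$,
\begin{equation}\label{eq:tail}
\sum_{j>J}b_j\le2\gamma^{(J+1)p}\qquad(J\ge0).
\end{equation}
Also $\Lambda_{q,s}(J)\ge\sum_{j\le J}N_j^q\gamma^{jp}$, because $s\ge1$. If $R\ge\Psi_{\rm upper}(R)$, splitting the sum at $J=\lceil y\rceil$ thus gives $\sum_jb_j\le2R$. If there is no such $R$, use \eqref{eq:tail} with $J=0$. Either way $\sum_jb_j\le2R_{\rm upper}$, and Theorem~\ref{thm:upper} applies.
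\end{proof}

Since $b_1\ge\gamma^pn^{-1/2}$, inequality \eqref{eq:tail} also gives
\begin{equation}\label{eq:cut}
\sum_{j\ge1}b_j\le3\sum_{j\le\lceil\log(en)\rceil}b_j .
\end{equation}
Theorems~\ref{thm:upper} and~\ref{thm:lower} therefore match within a factor of order $\log(en)$ on every compact space.

\section{$W_p$-testing on $([0,1]^d,\ell_1)$}\label{sec:cube}

\subsection{Explicit minimax separation rates}

On the cube, the sum of the $b_j$ is usually comparable to its largest term. Let $\eta=2p/d$ for goodness-of-fit testing and $\eta=3p/(2d)$ for two-sample testing, and put
\[
G=\Big(n^{-(\frac12\wedge\eta)}\vee(n\sqrt\epsilon)^{-(1\wedge\frac{2p}d)}
\vee(n^{3/4}\sqrt\epsilon)^{-(1\wedge\frac{4p}d)}\vee(n\epsilon)^{-1}\Big)\wedge1 .
\]

\begin{corollary}\label{cor:cube}
On $([0,1]^d,\ell_1)$ we have $\rho_{n,\epsilon}\asymp G$, except possibly for goodness-of-fit testing with $d=4p$. In that case
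\[
G\lesssim\rho_{n,\epsilon}\lesssim
\Big(n^{-1/2}\log(en)\vee(n\sqrt\epsilon)^{-1/2}\vee(n\epsilon)^{-1}\Big)\wedge1 .
\]
\end{corollary}

This is Corollary 1 of \citet{LKP} with a factor $\log\log n$ removed when $d=4p$. The calculation is in Appendix~\ref{app:cube}.

\subsection{Necessity of a logarithmic factor}

Now let $p=1$ and $B>1$. Define $\rho_n(B)$ as the goodness-of-fit radius on the cube when there is no privacy constraint and both $P$ and $Q$ have Lebesgue densities at most $B$.

\begin{theorem}[{\citealp[Theorem 5]{LKP}}]\label{thm:log}
For all $d\ge1$ and $n\ge3$,
\[
\rho_n(B)\asymp
\begin{cases}
n^{-1/2},&d<4,\\
n^{-1/2}\log^{1/4}n,&d=4,\\
n^{-2/d},&d>4.
\end{cases}
\]
\end{theorem}

Appendix~\ref{app:log} contains the whole proof. Imposing privacy and dropping the density bound can only increase the radius. Hence $\rho_{n,\epsilon}\gtrsim n^{-1/2}\log^{1/4}n$ when $(d,p)=(4,1)$, and the exception in Corollary~\ref{cor:cube} is needed.

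\section{Discussion}\label{sec:disc}

The proof of Theorem~\ref{thm:upper} uses the Wasserstein distance only through Lemma~\ref{lem:transport}. It applies equally to other distances dominated by a weighted sum of total variation distances on partitions. The test uses the exact rejection probabilities of its components, and we make no claim about its running time. Without a density bound, the power of the logarithm at $(d,p)=(4,1)$ is only located between $1/4$ and $1$. We have not revisited the extension of \citet{LKP} to unbounded domains, which is a separate reduction to the bounded case.

\appendix

\section{Proof of Corollary~\ref{cor:cube}}\label{app:cube}

For $(a,q)\in\mathcal T$ write $\lambda=qd/p$, so that $G=1\wedge\max_{\mathcal T}a^{1/(1\vee\lambda)}$. We will use the identity
\begin{equation}\label{eq:interp}
(n^{3/4}\sqrt\epsilon)^{-1}=n^{-1/12}\big((n\sqrt\epsilon)^{-1/2}\big)^{2/3}\big((n\epsilon)^{-1}\big)^{1/3},
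\end{equation}
taken from \citet{LKP}. When $d=4p$, it shows that the claimed upper bound has order $G\vee n^{-1/2}\log(en)$.

If some $a\ge1$, then $b_1=\gamma^p$ and $\rho_{n,\epsilon}\asymp1=G$. So assume that every $a<1$. Since $N_j\asymp\gamma^{-jd}$,
\[
b_j\asymp\max_{(a,q)\in\mathcal T}\big(t_j\wedge at_j^{1-\lambda}\big),\qquad t_j=\gamma^{jp}.
\]
Consider the sequence belonging to one pair. If $\lambda>1$, it peaks where $t_j\asymp a^{1/\lambda}$ and decays geometrically on both sides. Its maximum and its sum then have order $a^{1/\lambda}$. If $\lambda\le1$, its maximum has order $a$, and so does its sum unless $\lambda=1$. Theorems~\ref{thm:upper} and~\ref{thm:lower}, with \eqref{eq:cut}, give
\[
G\lesssim\rho_{n,\epsilon}\lesssim G+\log(en)\sum_{(a,q):\ qd=p}a .
\]
If $d=2p$, the possible values of $a$ in this sum are $(n\sqrt\epsilon)^{-1}$ and $n^{-3/4}$, both at most $n^{-1/4}G$. If $d=4p$, they are $(n^{3/4}\sqrt\epsilon)^{-1}$ and $n^{-1/2}$. The former is at most $n^{-1/12}G$ by \eqref{eq:interp}, and in two-sample testing the latter is at most $n^{-1/8}G$. These powers of $n$ absorb the logarithm. Only $n^{-1/2}\log(en)$ remains, in goodness-of-fit testing with $d=4p$.\qed

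\section{Proof of Theorem~\ref{thm:log}}\label{app:log}

\subsection{Upper bound}

Let $(e_m)_{m\in\mathbb Z_{\ge0}^d}$ be the orthonormal basis of $L^2([0,1]^d)$ with $e_m(x)$ proportional to $\prod_i\cos(\pi m_ix_i)$. Put $\theta_m=\int e_m\,d(P-Q)$. Then $\theta_0=0$, and $\sum_m\theta_m^2\le2B$ by Parseval's identity and the density bound.

Let $u$ be $1$-Lipschitz for $\ell_1$, so that $|\partial_iu|\le1$ almost everywhere. Integration by parts in $x_i$ turns the $i$th cosine into a sine, which vanishes at both endpoints. Bessel's inequality then gives $\sum_m\pi^2m_i^2\langle u,e_m\rangle^2\le1$. Sum over $i$, and apply Cauchy--Schwarz and Kantorovich--Rubinstein duality. With $M=n^{2/d}$, we obtain
\begin{equation}\label{eq:fourier}
W_1(P,Q)^2\le d\sum_{m\ne0}\frac{\theta_m^2}{|m|^2}\le d\Big(\mu+\frac{2B}{M^2}\Big),
\qquad\mu\coloneqq\sum_{0<|m|\le M}\frac{\theta_m^2}{|m|^2}.
\end{equation}

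From now on, index vectors by $0<|m|\le M$, and let $\Omega=\mathrm{diag}(|m|^{-2})$. Let $\xi$ and $\xi'$ be the averages of $(e_m(X)-\int e_m\,dQ)_m$ over two disjoint blocks of $k=\lfloor n/2\rfloor$ observations. They are independent, with mean $\theta$ and a common covariance matrix $\Gamma$. The eigenvalues of $\Gamma$ are at most $B/k$, because $\int(\sum_mc_me_m)^2dP\le B|c|^2$ for every vector $c$.

Put $T=\xi^\top\Omega\xi'$ and $\sigma=(B/k)(\operatorname{tr}\Omega^2)^{1/2}\ge B/k$. Then $\E T=\mu$ and
\[
\operatorname{Var}T=2\theta^\top\Omega\Gamma\Omega\theta+\operatorname{tr}(\Omega\Gamma\Omega\Gamma)\le2\sigma\mu+\sigma^2 .
\]
Reject when $T\ge\sigma/\sqrt\alpha$. By Chebyshev's inequality the Type I error is at most $\alpha$. If $\mu/\sigma\ge(2/\sqrt\alpha)\vee(12/\beta)$, the Type II error is at most $4(2\sigma\mu+\sigma^2)/\mu^2\le\beta$. By \eqref{eq:fourier} and a count of lattice points,
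\[
\rho_n(B)^2\lesssim\sigma+M^{-2}\lesssim\frac1n\Big(\sum_{1\le i\le M}i^{d-5}\Big)^{1/2}+n^{-4/d}.
\]
The sum has order $1$, $\log n$ or $M^{d-4}$ for $d<4$, $d=4$ or $d>4$ respectively. This gives the three upper bounds.

\subsection{Lower bound}

Let $\psi$ interpolate linearly the values $0,-1,2,-1,0$ at the points $0,\frac14,\frac12,\frac34,1$, and let it vanish outside $[0,1]$. It has integral zero and is symmetric about $1/2$, so it is orthogonal to affine functions. Also $\int\psi'=0$ and $\int\psi^2=2/3$.

The cubes of level $j\ge0$ are the $4^{dj}$ cells of the regular grid of side $4^{-j}$ in $[0,1)^d$. For such a cube $K=z+[0,\ell_K)^d$, put
\[
\psi_K(x)=\prod_{i=1}^d\psi\Big(\frac{x_i-z_i}{\ell_K}\Big).
\]
This function is continuous and vanishes outside $K$. It satisfies $|\psi_K|\le2^d$, $|\nabla\psi_K|\lesssim1/\ell_K$, $\int\psi_K=0$, $\int\nabla\psi_K=0$, and $\int\psi_K^2=\kappa|K|$ with $\kappa=(2/3)^d$.

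Any two cubes are disjoint or nested. If $K\subsetneq R$, then on $K$ the function $\psi_R$ is a product of affine functions of the separate coordinates. By Fubini's theorem and the properties of $\psi$,
\begin{equation}\label{eq:orth}
\int\psi_K\psi_R=0\quad\text{and}\quad\int\nabla\psi_K\cdot\nabla\psi_R=0\qquad(K\ne R).
\end{equation}

Fix a finite nonempty set $I$ of levels, and let $\mathcal K$ be the set of all cubes of those levels. For signs $v\in\{\pm1\}^{\mathcal K}$, define
\[
f_v=\sum_{K\in\mathcal K}v_K\ell_K^{-1}\psi_K .
\]

\begin{lemma}\label{lem:witness}
For every $v$ there is a function $u$ with $\mathrm{Lip}(u)\lesssim\sqrt{|I|}$ and $\int uf_v\ge\kappa|I|/2$.
\end{lemma}

\begin{proof}
Put $g_K=v_K\ell_K\psi_K$ and $g=\sum_{K\in\mathcal K}g_K$. Since $|\nabla g_K|\lesssim1$, equation \eqref{eq:orth} gives $\int|\nabla g|^2\lesssim\sum_K|K|=|I|$. Hence $t\coloneqq\int|\nabla g|\lesssim\sqrt{|I|}$.

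Let $E$ be the union of the cubes of $\mathcal K$ on which the average of $|\nabla g|$ exceeds $2t$. The maximal such cubes are disjoint, so $|E|\le1/2$. Say that $K\in\mathcal K$ is \emph{kept} if $K\not\subset E$, and set
\[
u=\sum_{K\text{ kept}}g_K .
\]
At each level in $I$ the kept cubes cover the complement of $E$. So \eqref{eq:orth} gives $\int uf_v=\kappa\sum_{K\text{ kept}}|K|\ge\kappa|I|/2$.

The function $u$ is continuous and piecewise polynomial on a finite grid. It thus suffices to bound $\nabla u(x)$ for $x$ off the grid hyperplanes. If no kept cube contains $x$, then $\nabla u(x)=0$. Otherwise let $K$ be the smallest kept cube containing $x$. Every cube of $\mathcal K$ containing $K$ is also kept, so near $x$,
\[
u=g_K+h,\qquad h\coloneqq\sum_{R\in\mathcal K,\ R\supsetneq K}g_R .
\]
Each term of $g-h$ belongs to a cube inside $K$ or disjoint from $K$, so its gradient integrates to zero over $K$. Thus $\nabla h$ and $\nabla g$ have the same average on $K$. This average has norm at most $2t$, because $K$ is kept. On $K$, the function $h$ is a polynomial whose second derivatives are $\lesssim\sum_{R\supsetneq K}\ell_R^{-1}\le\ell_K^{-1}$. So $\nabla h(x)$ is within $O(1)$ of its average on $K$, and $|\nabla u(x)|\le2t+O(1)\lesssim\sqrt{|I|}$.
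\end{proof}

We can now finish the proof. Let $J\ge0$ be the largest integer with $4^J\le n^{2/d}$, and take $I\subset\{0,\dots,J\}$. Set
\[
V=\sum_{j\in I}4^{(4-d)j},\qquad c=2^{-d-1}\big((B-1)\wedge1\big),\qquad\delta=c\,n^{-1/2}V^{-1/4}.
\]
With $j_*=\max I$, we have $|f_v|\le2^{d+1}4^{j_*}$ and $V\ge4^{(4-d)j_*}$. Therefore
\[
\delta|f_v|\le2^{d+1}c\,n^{-1/2}4^{dj_*/4}\le(B-1)\wedge1 ,
\]
and $1+\delta f_v$ is a probability density bounded by $B$. Call its law $P_v$, and let the null $Q$ be uniform. By Lemma~\ref{lem:witness}, for every $v$,
\[
W_1(P_v,Q)\ge\frac{\delta\int uf_v}{\mathrm{Lip}(u)}\gtrsim\delta\sqrt{|I|}.
\]

Let $v,v'$ be independent uniform sign vectors, and put $\overline P=\E_vP_v^{\otimes n}$. Using \eqref{eq:orth}, $1+x\le e^x$ and $\cosh x\le e^{x^2}$,
\[
1+\chi^2(\overline P\,\|\,Q^{\otimes n})
=\E\Big(1+\kappa\delta^2\sum_Kv_Kv'_K\ell_K^{d-2}\Big)^n
\le\prod_K\cosh\big(n\kappa\delta^2\ell_K^{d-2}\big)
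\le e^{n^2\delta^4V}=e^{c^4}.
\]
As $c\le1/4$, it follows that $\TV(\overline P,Q^{\otimes n})\le\frac12(e^{c^4}-1)^{1/2}<1/3\le1-\alpha-\beta$. So no test has Type I error at most $\alpha$ and Type II error at most $\beta$ against every $P_v$. We conclude that
\[
\rho_n(B)\gtrsim n^{-1/2}\,|I|^{1/2}\,V^{-1/4}.
\]
For $d<4$, the choice $I=\{0\}$ gives $n^{-1/2}$. For $d>4$, the choice $I=\{J\}$ gives $n^{-1/2}4^{(d-4)J/4}\asymp n^{-2/d}$. For $d=4$, take $I=\{0,\dots,J\}$. Then $V=|I|=J+1\asymp\log n$, and the bound is $n^{-1/2}\log^{1/4}n$.\qed

\end{document}
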